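\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}[definition]{Example}
\newtheorem{rem}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{teo}[definition]{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\aecod}{\mathscr A_e\text{-}\operatorname{cod}}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\coker}{coker}

\title[Image Milnor number and codimension in corank 1]{Image Milnor number and codimension in corank 1: augmentations and linear bounds}
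\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that the image Milnor number of an $\A$-finite map-germ $(\C^n,0)\to(\C^{n+1},0)$ is at most $n+1$ times its $\A_e$-codimension. Assuming this in lower dimensions, Breva Ribes and Oset Sinha bounded the quotient by $\frac14(n+1)^2$ for augmentations. We prove unconditionally that the quotient is at most $n$ for every corank 1 germ with a 1-parameter stable unfolding. In particular, the conjecture holds for all corank 1 augmentations. We then show that the quotient is less than $34(n+1)$ for every corank 1 germ. Finally, we construct augmentations of codimension $4$ and image Milnor number $\lfloor (n+3)/2\rfloor$, so linear growth in $n$ is optimal in both results.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor number of an isolated singularity $g\colon(\C^n,0)\to(\C,0)$ can exceed its Tjurina number, but only by a factor depending on $n$. Liu (\cite{liu}) deduced the bound $\mu/\tau\leq n$ from the Brian\c con--Skoda theorem (\cite{bs}). The optimal constant was found by Almir\'on for plane curves (\cite{almiron}) and by Ma and Zuo in all dimensions (\cite{mazuo}), and it grows like $\sqrt n$.

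For an $\A$-finite map-germ $f\colon(\C^n,0)\to(\C^{n+1},0)$ the corresponding invariants are the image Milnor number $\mu_I(f)$ and the codimension $\aecod(f)$. Mond's conjecture predicts that $\aecod(f)\leq\mu_I(f)$ (see \cite{mond,bnp,rimanyi}). We are concerned with the opposite direction. The following statement appears as Conjecture 2 in \cite{bo}, where Breva Ribes and Oset Sinha attribute it to Pe\~nafort Sanchis.

\smallskip
\emph{Conjecture:} If $f\colon(\C^n,0)\to(\C^{n+1},0)$ is $\A$-finite, then
$$\mu_I(f)\leq (n+1)\,\aecod(f).$$

They prove it for $n=1$, and in higher dimensions they study the following class of germs.

\begin{definition}
Suppose that $F(x,t)=(f_t(x),t)$ is a 1-parameter stable unfolding (OPSU) of $f$, and let $g$ be a function germ. The germ $(x,z)\mapsto(f_{g(z)}(x),z)$ is the {\it augmentation} of $f$ by $F$ via $g$.
\end{definition}

It is shown in \cite{bo} that augmentations satisfy the conjecture when $n=2$, and that they satisfy $\mu_I/\aecod\leq\frac14(n+1)^2$ provided that the conjecture holds for all germs in lower dimensions. Using \cite{mazuo} instead of Liu's bound in their argument gives an estimate of order $n^{3/2}$, under the same hypothesis.

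Here we determine the order of growth of the quotient in corank 1, for augmentations and for arbitrary germs. Section 2 collects the background. In Section 3 we reduce the problem to finding certain vector fields tangent to the image of a stabilisation, and we explain how to obtain them as traces of logarithmic forms. In Section 4 we prove a Brian\c con--Skoda theorem for liftable vector fields: the degree of substantiality of a corank 1 OPSU is at most $n$ (Theorem \ref{thm_opsu}). It follows that
$$\mu_I(f)\leq n\,\aecod(f)$$
whenever $f$ has corank 1 and admits an OPSU. This proves the conjecture for all corank 1 augmentations, and for all augmentations when $n\leq5$.

Sections 5 and 6 remove the hypothesis on the unfolding. In Section 5 we bound the colength of a Fitting ideal of $f$ in terms of its codimension. In Section 6 we deduce that
$$\mu_I(f)\leq 34(n+1)\,\aecod(f)$$
for every $\A$-finite germ of corank 1 (Theorem \ref{thm_linear}). If $f$ has a stable unfolding with $r$ parameters, the factor $n+2r+1$ also works.

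In Section 7 we give, for each $n\geq5$, a corank 1 augmentation with $\aecod=4$ and $\mu_I=\lfloor(n+3)/2\rfloor$. So no sublinear bound exists, in contrast with the case of functions. We also show that our bound for the degree of substantiality is attained for every $n\geq2$.

We do not prove the conjecture in full. For corank 1 germs without an OPSU we obtain it only up to an absolute constant. Our construction of vector fields also needs corank 1, a restriction which the conditional result of \cite{bo} does not have.

\section{Preliminaries}

Throughout, $n\geq2$, $N=n+1$, and $f\colon(\C^n,0)\to(\C^N,0)$ is an $\A$-finite germ of corank 1 and multiplicity $l\geq2$. We write $\cO_s$ for the ring of holomorphic germs on $(\C^s,0)$ and $I_k(A)$ for the ideal of $k\times k$ minors of a matrix $A$, with $I_k(A)=(1)$ if $k\leq0$. Our general reference is \cite{mn}.

Let $F(x,t)=(f_t(x),t)$ be a 1-parameter unfolding of $f$. We denote its target coordinates by $(y,t)$, put $R=\cO_{N+1}$, and let $G\in R$ be a reduced equation of its image. Liftable vector fields are tangent to $G=0$, and the converse holds if $F$ is stable. Set
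$$\fa(F)=\{\xi(t):\xi\in\Lift(F)\}\subseteq R.$$
When $F$ is an OPSU, Damon's theorem (see \cite[Section 3]{bo}) gives
\begin{equation}\label{eq_damon}
\aecod(f)=\dim_\C R/(\fa(F)+\langle t\rangle).
\end{equation}

\begin{definition}[\cite{bo}]
The {\it degree of substantiality} $\delta(F)$ of an OPSU $F$ is the least $k$ with $t^k\in\fa(F)$.
\end{definition}

The unfolding $F$ is a {\it stabilisation} if $f_t$ is stable for small $t\neq0$. By results of Siersma and Mond (\cite{siersma,mond}, see also \cite[Section 2]{bnp}), $\mu_I(f)$ is then the sum of the Milnor numbers of $G(\cdot,t)$ at its critical points outside the image of $f_t$.

We can write $f(x,z)=(x,f_n(x,z),f_{n+1}(x,z))$, where $f_n(0,z)$ and $f_{n+1}(0,z)$ both have order $l$. Applying the preparation theorem to $f_n-y_n$ and $f_{n+1}-y_{n+1}$, and likewise for unfoldings, we identify $F$ with a projection
\begin{equation}\label{eq_pres}
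\{(y,t,z):P(z)=Q(z)=0\}\longrightarrow(\C^{N+1},0),
\end{equation}
where $P,Q\in R[z]$ are Weierstrass polynomials of degree $l$ with non-zero discriminants. The matrix $\Lambda$ of multiplication by $Q$ on $R[z]/\langle P\rangle$ is a presentation matrix of the local ring of the source. Its Fitting ideals are
$$\cF_k=I_{l-k}(\Lambda),\qquad \cF_0\subseteq\cF_1\subseteq\dots\subseteq\cF_l=R.$$
By \cite{mp}, we may take $G=\det\Lambda$, and $\cF_1$ is the preimage in $R$ of the conductor of the image.

By Morin's normal form, a stable germ of corank 1 has a presentation of the form \eqref{eq_pres} with
\begin{equation}\label{eq_morin}
P=z^l+u_2z^{l-2}+\dots+u_l,\qquad Q=P+v_1z^{l-1}+\dots+v_l,
\end{equation}
where the $u_i$ and $v_i$ are part of a coordinate system $(x,u,v)$ on the target.

We will use twice the following observation. Arguments of this kind give a short proof of the Brian\c con--Skoda theorem, see \cite[Section 2]{mmrs} and the remark credited there to Bhatt.

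\begin{lem}\label{lem_koszul}
Let $\rho\colon Y\to X$ be a projective morphism with fibres of dimension less than $K$. Let $\cK$ be the Koszul complex, placed in degrees $\leq 0$, of a section of a vector bundle on $Y$. If $t$ is a function on $X$ and $t\circ\rho$ lies in the ideal sheaf of the section, then $t^K$ annihilates $R^0\rho_*\cK$.
\end{lem}

\begin{proof}
The cohomology sheaves $\mathcal H^{-i}(\cK)$ are annihilated by $t$. By the hypercohomology spectral sequence, $R^0\rho_*\cK$ has a filtration whose quotients are subquotients of $R^i\rho_*\mathcal H^{-i}(\cK)$, for $0\leq i<K$.
\end{proof}

\section{Image Milnor number and tangent vector fields}

We first bound $\mu_I$ in terms of vector fields. As in \cite{mond,bnp}, we work with the relative Jacobian ideal $J_yG=\langle\partial G/\partial y_1,\dots,\partial G/\partial y_N\rangle$.

\begin{prop}\label{prop_polar}
Let $F$ be a stabilisation of $f$.
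\begin{enumerate}
\item[i)] We have $\mu_I(f)\leq\dim_\C R/\fa(F)$.
\item[ii)] Let $\cF\subseteq R$ be an ideal containing $G$. Suppose that for each $h\in\cF$ there is a vector field $\xi$ with $\xi(t)=t^Kh$ and $\xi(G)\in G\cF$. Then
$$\mu_I(f)\leq K\bigl(\aecod(f)+\dim_\C R/(\cF+\langle t\rangle)\bigr).$$
\end{enumerate}
\end{prop}

\begin{proof}
Put $\mu=\mu_I(f)$ and $B=R/(J_yG:G^\infty)$. The support of $B$ is the closure of $V(J_yG)\setminus V(G)$. At a non-zero point of the image of $f$, the map $F$ is a trivial unfolding of a stable multi-germ of corank at most 1. Such a multi-germ is quasi-homogeneous, so $G\in J_yG$ there. Moreover, $G(\cdot,0)$ has no critical points outside its zero set. Hence the support of $B$ meets $t=0$ at most at the origin, and $B$ is finite over $\C\{t\}$. Since $G$ is not a zero divisor on $B$, this module is free, and its rank is $\mu$ by the result of Siersma and Mond.

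Consider $\psi=(\partial G/\partial t)/G\in B[1/t]$. On a Puiseux branch $y(t)$ of the support of $B$ its value is
$$\frac{d}{dt}\log G(y(t),t)=\frac{\alpha}{t}+\text{higher order terms},$$
where $\alpha>0$ is the order of $G(y(t),t)$. These values are the eigenvalues of multiplication by $\psi$, so its determinant has order $-\mu$ in $t$. Therefore, for every $\C\{t\}$-submodule $X\subseteq B$ of rank $\mu$,
\begin{equation}\label{eq_index}
\dim_\C\frac{X+\psi X}{X}=\mu+\dim_\C\frac{X+\psi X}{\psi X}\geq\mu .
\end{equation}
If $\xi$ is tangent to $G=0$, then
\begin{equation}\label{eq_psi}
\xi(t)\,\psi=\xi(G)/G\quad\text{in }B.
\end{equation}
So $(B+\psi B)/B$ is a quotient of $R/\fa(F)$, and i) follows from \eqref{eq_index} with $X=B$.

For ii), recall that the relative $\A_e$-normal space of $F$ is an $R$-module which is generated over $\C\{t\}$ by $\aecod(f)$ elements (\cite[Lemma 3.5]{mn}). By the definition of liftability, the annihilator of the class of $\partial f_t/\partial t$ is $\fa(F)$, so $R/\fa(F)$ is a submodule of this space. As $\C\{t\}$ is a principal ideal domain, $R/\fa(F)$ and its quotient $(B+\psi B)/B$ are also generated by $\aecod(f)$ elements.

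Take $X=\cF B$, which has rank $\mu$ because $G\in\cF$. The $\C\{t\}$-module $(B+\psi B)/X$ is generated by $\aecod(f)+\dim_\C R/(\cF+\langle t\rangle)$ elements, and so is its submodule $(X+\psi X)/X$. The latter is annihilated by $t^K$, by \eqref{eq_psi}. We conclude by \eqref{eq_index}.
\end{proof}

To construct vector fields we adjoin the roots of $P$ and $Q$. Let $Z$ be the space of points $(y,t,a,b)\in\C^{N+1}\times\C^l\times\C^l$ such that
$$P=\prod_i(z-a_i),\qquad Q=\prod_i(z-b_i).$$
On $Z$ we have $G=\prod_iQ(a_i)=\prod_{i,k}(a_i-b_k)$. By Weierstrass division, every holomorphic germ on $Z$ is the restriction of an element of $R[a,b]$. We write $\Delta$ for the Vandermonde determinant, and
$$w_i=a_i-b_i,\qquad\Omega=dy_1\wedge\dots\wedge dy_N\wedge dt.$$
The open set $Z^\circ$ where $G\Delta(a)\Delta(b)\neq0$ is an unramified covering, with group $S_l\times S_l$, of a dense open subset of $(\C^{N+1},0)$. For a function or a form on $Z^\circ$, we denote by $\Tr$ the sum over the sheets.

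\begin{definition}
A form on $Z^\circ$ is {\it admissible} if it is an $R[a,b]$-linear combination of wedge products of $dy_i$, $dt$, $da_i$, $db_i$ and the {\it logarithmic factors} $d(a_i-b_k)/(a_i-b_k)$.
\end{definition}

\begin{lem}\label{lem_trace}
The trace has the following properties.
\begin{enumerate}
\item[i)] If $\eta$ is an admissible $(N+1)$-form with at most $k$ logarithmic factors in each term, then $\Tr\eta\in\cF_k\,\Omega/G$.
\item[ii)] If $\eta$ is an admissible $N$-form, there is a holomorphic vector field $\xi$ with $dt\wedge\Tr\eta=\xi(t)\,\Omega/G$ and $\xi(G)\in G\cF_{N+1}$.
\item[iii)] Let $1\leq j\leq l$ and $D_j(a)=\Delta(a)/\Delta(a_{j+1},\dots,a_l)$. For every $h\in\cF_j$ there is $h'\in R[a]$ such that
$$\frac hG=\Tr\frac{h'}{w_1\cdots w_j\,D_j(a)D_j(b)}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Given $\varphi_1,\dots,\varphi_l\in R[z]$, the determinant of their coordinates in the basis $1,\dots,z^{l-1}$ of $R[z]/\langle P\rangle$ is
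$$\frac{\det(\varphi_i(a_k))}{\Delta(a)}=\frac1{l!}\Tr\frac{\varphi_1(a_1)\cdots\varphi_l(a_l)}{\Delta(a)}.$$
The ideal $\cF_j$ is generated by those determinants in which $Q$ divides $\varphi_{j+1},\dots,\varphi_l$. Hence, for $0\leq j\leq l$,
\begin{equation}\label{eq_fitting}
\frac1G\,\cF_j=\left\{\Tr\frac{h_0}{\Delta(a)\,Q(a_1)\cdots Q(a_j)}:h_0\in R[a]\right\}.
\end{equation}

The Jacobian determinant of the elementary symmetric functions of $a$ is $\pm\Delta(a)$. By Jacobi's formula for the minors of an inverse matrix, any wedge product of the $da_i$, written in terms of $dy$ and $dt$, has coefficients in $R[a]/\Delta(a)$. The same holds for $b$. In a non-zero term of $\eta$ the logarithmic factors are distinct, so in i) each term has the form
$$\frac{h_1\,\Omega}{\Delta(a)\Delta(b)\prod_{i\in I}Q(a_i)},\qquad h_1\in R[a,b],\quad |I|\leq k.$$
The sum of $h_1/\Delta(b)$ over the permutations of $b$ lies in $R[a]$. Thus i) follows from \eqref{eq_fitting}.

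For ii), define $\xi$ by $\Tr\eta=\iota_\xi\Omega/G$, so that $\Tr(d\varphi\wedge\eta)=\xi(\varphi)\,\Omega/G$ for $\varphi\in R$. Applying i) to $dy_i\wedge\eta$ and $dt\wedge\eta$ shows that $\xi$ is holomorphic. Applying it to the admissible form $(dG/G)\wedge\eta$ gives $\xi(G)/G\in\cF_{N+1}$.

For iii), write $h/G$ as in \eqref{eq_fitting}. By averaging, we may assume that $h_0$ is alternating under $S_j\times S_{l-j}$. Then $h_0=h_2\,\Delta(a_1,\dots,a_j)\Delta(a_{j+1},\dots,a_l)$ with $h_2\in R[a]$. Partial fractions in each of $a_1,\dots,a_j$ give
$$\frac{\Delta(a_1,\dots,a_j)}{Q(a_1)\cdots Q(a_j)}=\sum_{k_1,\dots,k_j}\frac{\Delta(b_{k_1},\dots,b_{k_j})}{\prod_{i\leq j}Q'(b_{k_i})(a_i-b_{k_i})}.$$
The term with $k_i=i$ is $\pm1/(w_1\cdots w_jD_j(b))$, and the other non-zero terms are obtained from it by permuting $b$. So we can take $h'$ to be a constant multiple of $h_2$.
\end{proof}

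For $j=l$ and $h=1$, statement iii) amounts to Cauchy's formula for $\det(1/(a_i-b_k))$.

\section{Substantiality and augmentations}

For a stable unfolding the space $Z$ is smooth. Lemma \ref{lem_trace} then allows us to replace the image by a divisor with normal crossings.

\begin{teo}\label{thm_opsu}
Let $f\colon(\C^n,0)\to(\C^{n+1},0)$ be an $\A$-finite germ of corank 1 with an OPSU $F$. Then $\delta(F)\leq n$, and
$$\mu_I(f)\leq\delta(F)\,\aecod(f)\leq n\,\aecod(f).$$
\end{teo}

\begin{proof}
Choose $P,Q$ as in \eqref{eq_morin}. Then $Z=\{(x,a,b):\sum a_i=0\}$ is smooth of dimension $n+2$, with coordinates $x$, $a_1,\dots,a_{l-1}$, $w_1,\dots,w_l$. The parameter $t$ is some function of these coordinates. Put $w=w_1\cdots w_l$ and
$$J=\Bigl\langle\frac{\partial t}{\partial x_i},\ \frac{\partial t}{\partial a_i},\ w_i\frac{\partial t}{\partial w_i}\Bigr\rangle\subseteq\cO_Z .$$
Along any arc through the origin with parameter $s$, the chain rule shows that $s\,dt/ds$ lies in the pull-back of $J$. Hence $t$ is integral over $J$. We claim that
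\begin{equation}\label{eq_claim}
t^n\in J+\langle w/w_1,\dots,w/w_l\rangle .
\end{equation}

For $I\subseteq\{1,\dots,l\}$ let $Z_I=\{w_i=0,\ i\in I\}$. We first check that no $Z_I$ is contained in $V(J)$. Otherwise $t$ would vanish on $\{a=b\}$, and hence on its image $\{v=0\}$ in the target. This image is the closure of the set of $l$-tuple points of $F$, so all liftable vector fields are tangent to it. Then $\fa(F)+\langle t\rangle$ would vanish on it. As it has positive dimension, this contradicts \eqref{eq_damon}.

By principalization (\cite{bm}), there is a projective modification $\sigma\colon Y\to Z$, which is an isomorphism outside $V(J)$, such that $Y$ is smooth, $J\cO_Y$ is invertible, and the exceptional divisor has simple normal crossings with the strict transforms $Y_i$ of the $\{w_i=0\}$. Each $Y_I=\bigcap_{i\in I}Y_i$ is a smooth modification of $Z_I$, so $R\sigma_*\cO_{Y_I}=\cO_{Z_I}$. By induction with the Mayer--Vietoris sequences of structure sheaves, the same holds for any reduced union of the $Y_I$ and the corresponding union of the $Z_I$. In particular,
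$$R\sigma_*\cO_{\tilde S}=\cO_S,\qquad\text{where}\quad S=\bigcup_{|I|=2}Z_I,\quad\tilde S=\bigcup_{|I|=2}Y_I.$$

Let $\cK$ be the Koszul complex on $\tilde S$ of the generators of $J$. The projection formula gives $R^0\sigma_*\cK=\cO_S/J\cO_S$. We have $t\in J\cO_Y$ because $t$ is integral over $J$, and the fibres of $\tilde S\to S$ have dimension less than $\dim S=n$. By Lemma \ref{lem_koszul}, $t^n\in J\cO_S$. The ideal of $S$ is generated by the $w/w_i$, so this proves \eqref{eq_claim}.

The form $\Theta=\Omega/(w\Delta(a)\Delta(b))$ is a non-zero constant times the wedge product of the $dx_i$, the $da_i$ with $i<l$, and the $dw_i/w_i$. So \eqref{eq_claim} gives
$$t^n\Theta=dt\wedge\eta+\eta',$$
where $\eta$ and $\eta'$ are admissible and $\eta'$ has at most one logarithmic factor in each term. By Lemma \ref{lem_trace} iii), $\Tr(h'\Theta)=\Omega/G$ for some $h'$. Multiplying by $h'$, taking traces and using parts i) and ii) of that lemma, we obtain $t^n\in\fa(F)+\cF_1$.

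Now $\cF_1\subseteq\fa(F)$. Indeed, if $h\in\cF_1$ then $h\circ F$ is in the conductor, so all components of $dF\bigl((h\circ F)\,\partial/\partial t\bigr)$ are pull-backs of functions on the target. They define a liftable vector field with last component $h$. Hence $\delta(F)\leq n$.

It follows from this and \eqref{eq_damon} that $V(\fa(F))\subseteq\{0\}$. So $F$ is a trivial unfolding away from the origin and, being stable, it is a stabilisation. As in \cite{liu}, filter $R/\fa(F)$ by powers of $t$. There are at most $\delta(F)$ non-zero quotients, each of dimension at most $\aecod(f)$. Proposition \ref{prop_polar} i) finishes the proof.
\end{proof}

\begin{coro}\label{coro_aug}
Let $h\colon(\C^n,0)\to(\C^{n+1},0)$ be an $\A$-finite augmentation. If $h$ has corank 1, or if $n\leq5$, then $\mu_I(h)\leq n\,\aecod(h)$. In particular, $h$ satisfies the conjecture.
\end{coro}

\begin{proof}
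The augmentation $(f_{g(z)}(x),z)$ has the OPSU $(f_{g(z)+t}(x),z,t)$, so Theorem \ref{thm_opsu} applies in corank 1. If $n\leq5$, the OPSU of the augmented germ has source dimension at most 5. A stable germ $(\C^m,0)\to(\C^{m+1},0)$ of corank at least 2 has $m\geq6$. Hence $h$ has corank 1 or is an immersion, and in the latter case both invariants vanish.
\end{proof}

\section{Codimension and Fitting ideals}

For a general germ, the number of roots of $P$ and $Q$ is not bounded in terms of $n$. By Lemma \ref{lem_trace} iii), elements of $\cF_j$ involve poles at only $j$ pairs of roots. We will therefore apply Proposition \ref{prop_polar} ii) to $\cF_{2n+1}$, and in this section we bound its colength.

The multiplier ideal $\cJ(I)$ of $I=\langle g_1,\dots,g_s\rangle$ consists of the germs $h$ such that $|h|^2/|I|^2$ is locally integrable, where $|I|^2=\sum|g_i|^2$ (see \cite[Chapter 9]{laz}). In the next two lemmas, $\Lambda$ is an $l\times l$ matrix over $\cO_N$ with $\det\Lambda\neq0$, and $C$ is an $l\times N$ matrix. We assume that their entries are polynomials and that $T=\coker(\Lambda|C)$ has finite dimension. We put $I=I_l(\Lambda|C)$.

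The first lemma uses the Frobenius map to compare a length with a multiplicity, as Ma and Zuo do for functions in \cite{mazuo}.

\begin{lem}\label{lem_lech}
We have $\dim_\C\cO_N/\cJ(I)\leq(1+\frac1n)^n\dim_\C T$.
\end{lem}

\begin{proof}
We may assume $T\neq0$. Reduce modulo a large prime, so that both lengths are preserved. We now work in an $F$-finite regular local ring $\cO$ of dimension $N$, and write $\ell$ for length and $e$ for multiplicity. By \cite[Theorem 6.8]{hy}, the reduction $\cJ$ of $\cJ(I)$ is the test ideal of $I$. By \cite[Section 2]{bms}, it satisfies $I^q\subseteq\cJ^{[q]}$ for every power $q$ of the characteristic. Since Frobenius is flat, $q^N\ell(\cO/\cJ)\leq\ell(\cO/I^q)$, and so
\begin{equation}\label{eq_test}
\ell(\cO/\cJ)\leq e(I)/N!.
\end{equation}

Raise the entries of $(\Lambda|C)$ to the power $q$, and let $U\subseteq\cO^l$ be the image of the resulting matrix. It has $l+N$ generators, so for $s\geq1$
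$$q^N\ell(T)=\ell(\cO^l/U)\geq\ell(\cO^l/I^sU)-(l+N)\,\ell(\cO/I^s).$$
Let $W_i$ be the ideal of $i$-th coordinates of those elements of $I^sU$ whose first $i-1$ coordinates vanish. Then $\ell(\cO^l/I^sU)=\sum_i\ell(\cO/W_i)$. Taking determinants of triangular matrices shows that $W_1\cdots W_l\subseteq I^{ls+q}$. The Minkowski inequality for multiplicities (\cite[Section 17.7]{hs}) gives
$$\sum_ie(W_i)^{1/N}\geq e(W_1\cdots W_l)^{1/N}\geq(ls+q)\,e(I)^{1/N}.$$
By Lech's inequality $e(W_i)\leq N!\,\ell(\cO/W_i)$ (\cite{lech}) and convexity,
$$N!\,\ell(\cO^l/I^sU)\geq l\Bigl(s+\frac ql\Bigr)^Ne(I)\geq(ls^N+Nqs^{N-1})\,e(I).$$
Let $q,s\to\infty$ with $s/q\to\vartheta=n/N$. We obtain
$$\ell(T)\geq N\vartheta^{N-1}(1-\vartheta)\frac{e(I)}{N!}=\vartheta^n\,\frac{e(I)}{N!},$$
which together with \eqref{eq_test} proves the lemma.
\end{proof}

The second lemma adapts the proof of Skoda's theorem by Ein and Lazarsfeld (see \cite[Section 9.6]{laz}).

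\begin{lem}\label{lem_skoda}
We have $\cJ(I)\subseteq I_{l-2N+1}(\Lambda)$.
\end{lem}

\begin{proof}
Put $k=l-2N+1$ and $d=l-N=k+N-1$. We may assume that $I_k(\Lambda)$ is a proper ideal, so $k\geq1$. Note that $I\subseteq I_d(\Lambda)$.

Let $s_1\geq\dots\geq s_l$ be the singular values of $\Lambda(y)$. In suitable unitary coordinates, a row vector $\zeta\in\C^l$ satisfies $|\zeta\Lambda(y)|\geq s_i|\zeta_i|$ for all $i$. For small $\varepsilon>0$, let $\alpha_i=1-\varepsilon N/d$ if $i\leq d$ and $\alpha_i=\varepsilon$ if $i>d$. These numbers lie in $(0,1)$ and add up to $d$. Hence, for $y$ near $0$,
$$\int_{|\zeta|=1}|\zeta\Lambda(y)|^{-2d}\leq c_1\prod_is_i^{-2\alpha_i}\leq c_2\,|I|^{-2}\,|\det\Lambda|^{-2\varepsilon},$$
with constants independent of $y$.

Let $h\in\cJ(I)$. On a log resolution of $I$ and $\det\Lambda$ one sees that $|h|^2$ times the right-hand side is still integrable on a neighbourhood $U$ of $0$, if $\varepsilon$ is small. By Fubini's theorem, for almost every $k$-dimensional subspace $E\subseteq\C^l$, the function $|h|^2|\zeta\Lambda|^{-2d}$ is integrable on the product of $U$ with the unit sphere of $E$. In other words, $h\in\cJ(\mathfrak b^d)$, where $\mathfrak b$ is the ideal sheaf on $U\times\mathbb P(E)$ defined by the $l$ components of $\zeta\Lambda$, seen as sections of $\cO(1)$.

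For $y\neq0$ the kernel of $\zeta\mapsto\zeta\Lambda(y)$ has dimension at most $N$. The subspaces $E$ which meet it non-trivially have codimension at least $l-N-k+1=N$ in the Grassmannian. Taking $E$ general and shrinking $U$, we may thus assume that $V(\mathfrak b)$ lies over $0$.

Let $Y\to U\times\mathbb P(E)$ be a log resolution of $\mathfrak b$, let $\rho\colon Y\to U$ be the projection, and put $L=\mathfrak b\cO_Y\otimes\cO(1)$. Since $\dim\rho^{-1}(0)<\dim Y=d$, after shrinking $U$ the line bundle $L$ is generated by $d$ general linear combinations of our sections. Their coefficients form a $k\times d$ matrix $A$ over $\cO_N$, which has rank $k$ away from $0$ and satisfies $I_k(A)\subseteq I_k(\Lambda)$. They also define an exact Koszul complex with terms
$$\textstyle\bigwedge^i\C^d\otimes\omega_Y\otimes L^{d-i},\qquad 0\leq i\leq d.$$
We have $R^{i-1}\rho_*(\omega_Y\otimes L^{d-i})=0$ for $2\leq i\leq d$. For $i<d$ this is Kawamata--Viehweg vanishing, as $L$ is $\rho$-nef and $\rho$-big. For $i=d$ it follows from Grauert--Riemenschneider vanishing and $d-1>\dim\mathbb P(E)$. Therefore the map
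$$\C^d\otimes\rho_*(\omega_Y\otimes L^{d-1})\longrightarrow\rho_*(\omega_Y\otimes L^d)$$
is surjective.

The target of this map consists of the forms of degree $d-k=N-1$ in $\zeta\in E$, with coefficients in $\cO_N$, which lie in $\cJ(\mathfrak b^d)$. It contains $h$ times any form of that degree, so $h$ annihilates $\operatorname{Sym}^{N-1}(\coker A)$. Since $I_k(A)$ has the expected codimension $d-k+1=N$, the Eagon--Northcott complex identifies this module with the canonical module of $\cO_N/I_k(A)$ (\cite[Section A2.6]{eis}). The canonical module is faithful, so $h\in I_k(A)\subseteq I_k(\Lambda)$.
\end{proof}

\begin{prop}\label{prop_fitting}
For any 1-parameter unfolding of $f$,
$$\dim_\C R/(\cF_{2n+1}+\langle t\rangle)\leq\Bigl(1+\frac1n\Bigr)^n\aecod(f).$$
\end{prop}

\begin{proof}
Let $\Lambda$ be the presentation matrix of $\cO_n$ over $\cO_N$ obtained by setting $t=0$. The left-hand side is the colength of $I_{l-2N+1}(\Lambda)$.

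The $\A_e$-normal space of $f$ is the quotient of $\coker(df\colon\cO_n^n\to\cO_n^N)$ by the $\cO_N$-submodule generated by the $N$ constant vector fields. Replace $df$ by $df+sH$, where $H$ is a constant matrix of rank $n$. For small $s\neq0$ the quotient has dimension at most $\aecod(f)$, by semicontinuity. Moreover $df(0)+sH$ has rank $n$, so $\coker(df+sH)\cong\cO_n$. We have found a quotient of $\cO_n$ by $N$ elements, that is, a matrix $C$ with
$$\dim_\C\coker(\Lambda|C)\leq\aecod(f).$$

The image of $(\Lambda|C)$ and the ideal $I_{l-2N+1}(\Lambda)$ have finite colength. By Nakayama's lemma, they do not change if we truncate the entries at a sufficiently high order. Now apply Lemmas \ref{lem_lech} and \ref{lem_skoda}.
\end{proof}

\section{A linear bound for all corank 1 germs}

When $F$ is not stable, the spaces of roots are complete intersections which may be singular. The following substitute for \eqref{eq_claim} holds if the stabilisation is generic.

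Let $(x,t)$ be coordinates on $\C^m\times\C$ and fix $j\leq m$. Put $\chi_\nu=x_\nu\,\partial/\partial x_\nu$ for $\nu\leq j$ and $\chi_\nu=\partial/\partial x_\nu$ for $\nu>j$.

\begin{lem}\label{lem_generic}
Let $\Phi^0\colon(\C^{m+1},0)\to(\C^c,0)$ be holomorphic, with $1\leq c\leq m$. For almost every $\gamma\in\C^c$, the map $\Phi=\Phi^0+t\gamma$ and the $c\times m$ matrix $A=(\chi_\nu\Phi_i)$ satisfy
$$t^{m+c}\in I_c(A)+\langle\Phi_1,\dots,\Phi_c\rangle.$$
\end{lem}

\begin{proof}
Choose a projective modification $\sigma\colon Y\to(\C^{m+1},0)$, with $Y$ smooth, such that $\langle\Phi^0,t\rangle\cO_Y$ is invertible and $tx_1\cdots x_j$ defines a divisor with simple normal crossing support. The map $\Psi=\Phi^0/t$ is holomorphic on the open set $Y'$ where $t$ generates this ideal. By Sard's theorem, for almost every $\gamma$ the point $-\gamma$ is a regular value of the restriction of $\Psi$ to every stratum of the divisor in $Y'$.

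Let $p\in\sigma^{-1}(0)$. If $p\notin Y'$, or if $\Psi(p)\neq-\gamma$, then some $\Phi_i$ divides $t$ at $p$. Suppose that $\Psi(p)=-\gamma$. Choose coordinates $(s,s')$ at $p$ such that the stratum of $p$ is $\{s'=0\}$, the function $t$ is a monomial in $s'$, and $x_1,\dots,x_j$ are units times monomials in $s'$. The fields $\partial/\partial s_k$ annihilate $t$ and preserve each $\langle x_\nu\rangle$ with $\nu\leq j$. By the chain rule,
$$t\,\frac{\partial\Psi}{\partial s_k}=\frac{\partial\Phi}{\partial s_k}\in A\cdot\cO_{Y,p}^m .$$
The matrix $\partial\Psi/\partial s$ has rank $c$ at $p$, so $t\,\cO_{Y,p}^c\subseteq A\cdot\cO_{Y,p}^m$.

Let $\zeta$ be homogeneous coordinates on $\mathbb P^{c-1}$. We have shown that, over a neighbourhood of the origin, $t$ lies in the ideal of the section $(\zeta A,\Phi)$ of $\cO(1)^m\oplus\cO^c$ on $Y\times\mathbb P^{c-1}$. Let $\cK$ be its Koszul complex and $\rho$ the projection to $\C^{m+1}$. We have $R\sigma_*\cO_Y=\cO$, and the direct image along $\mathbb P^{c-1}$ of the Koszul complex of $\zeta A$ is the Eagon--Northcott complex of $A$ (\cite[Appendix B.2]{laz}). So $R\rho_*\cK$ is the tensor product of that complex with the Koszul complex of $\Phi$, and
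$$R^0\rho_*\cK=\cO/(I_c(A)+\langle\Phi\rangle).$$
The fibres of $\rho$ have dimension at most $m+c-1$, and Lemma \ref{lem_koszul} applies.
\end{proof}

\begin{lem}\label{lem_cramer}
Let $\Phi$ satisfy the conclusion of Lemma \ref{lem_generic}, with $m=N+c$. Suppose that $(x,t)\colon Z\to\Phi^{-1}(0)$ is a holomorphic map-germ with $x_\nu=w_\nu$ for $\nu\leq j$. Suppose also that $y$ is a holomorphic function of $x$, and that $\Jac=\det\partial(y,\Phi)/\partial x$ has no zeros on $Z^\circ$. Then there is an admissible $N$-form $\eta$ such that
$$\frac{t^{m+c}\,\Omega}{w_1\cdots w_j\Jac}=dt\wedge\eta .$$
\end{lem}

\begin{proof}
Let $\omega_\nu=dx_\nu/x_\nu$ for $\nu\leq j$ and $\omega_\nu=dx_\nu$ otherwise. On $Z^\circ$ these forms are admissible. Modulo $dt$ they span the space with basis $dy_1,\dots,dy_N$, and the rows of $A$ are a basis of the relations among them. Let $\omega_I$ be the wedge product of $N$ of these forms, and $A_I$ the minor of $A$ obtained by deleting the corresponding columns. Cramer's rule gives
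$$dt\wedge\omega_I=\pm\frac{A_I\,\Omega}{w_1\cdots w_j\Jac}.$$
By hypothesis, $t^{m+c}$ is a combination of the $A_I$ on $Z$.
\end{proof}

\begin{teo}\label{thm_linear}
Let $f\colon(\C^n,0)\to(\C^{n+1},0)$ be an $\A$-finite germ of corank 1. Then
$$\mu_I(f)\leq(9n+5)\Bigl(1+\Bigl(1+\frac1n\Bigr)^n\Bigr)\aecod(f)\leq34(n+1)\,\aecod(f).$$
If $f$ has a stable unfolding with $r\geq1$ parameters, then also
$$\mu_I(f)\leq(n+2r+1)\,\aecod(f).$$
\end{teo}

\begin{proof}
Let $P_0,Q_0\in\cO_N[z]$ present $f$ as in Section 2, and put $j=\min\{l,2n+1\}$. Adding arbitrary polynomials of degree less than $l$ to $P_0$ and $Q_0$ gives a stable unfolding of $f$. Its bifurcation set is a proper analytic subset, since $f$ has corank 1. Hence
$$P=P_0+tp_1,\qquad Q=Q_0+tp_2$$
define a stabilisation $F$ for general $p_1,p_2\in\C[z]$ of degree less than $l$. Fix general values for the coefficients of $p_1,p_2$ in degrees at least $j$, and let $\gamma\in\C^{2j}$ be the vector of the remaining coefficients.

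Take $x=(w_1,\dots,w_j,a_1,\dots,a_j,y)$ and $b_i=a_i-w_i$. Let $\Phi$ consist of the coefficients of the remainders of $P$ modulo $\prod_{i\leq j}(z-a_i)$ and of $Q$ modulo $\prod_{i\leq j}(z-b_i)$. Then $\Phi=\Phi^0+t\gamma$ with $\Phi^0$ independent of $\gamma$. Here $m=N+2j$ and $c=2j$. Choose $\gamma$ so that $F$ is a stabilisation and Lemma \ref{lem_generic} holds.

The coefficients of the first remainder are related by a unipotent matrix to the divided differences $P[a_1,\dots,a_i]$, $i\leq j$. The Jacobian matrix of the latter with respect to $a_1,\dots,a_j$ is triangular, and on $Z$ its diagonal entries are $\prod_{i<k\leq l}(a_i-a_k)$. The same holds for $Q$, so $\Jac=\pm D_j(a)D_j(b)$ on $Z$.

Put $K=N+4j\leq9n+5$ and let $h\in\cF_j$. By Lemmas \ref{lem_trace} iii) and \ref{lem_cramer}, we have $t^Kh\,\Omega/G=dt\wedge\Tr\eta$ for an admissible $\eta$. Lemma \ref{lem_trace} ii) gives a vector field $\xi$ with
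$$\xi(t)=t^Kh,\qquad\xi(G)\in G\cF_{N+1}\subseteq G\cF_j.$$
The last inclusion holds because either $\cF_j=R$ or $j=2n+1\geq N+1$. Since $\cF_j=\cF_{2n+1}$, the first statement follows from Propositions \ref{prop_polar} ii) and \ref{prop_fitting}, together with $(1+1/n)^n<2.72$.

For the second statement, present the stable unfolding as in \eqref{eq_morin}. Its space of roots is smooth of dimension $m=N+r$, with coordinates $x$ whose first $l$ members are $w_1,\dots,w_l$. The target coordinates $y$ and the $r$ parameters $\lambda$ are functions of $x$. Take $j=l$, $c=r$ and $\Phi=\lambda(x)+t\gamma$. For almost every $\gamma$, Lemma \ref{lem_generic} holds and the substitution $\lambda=-t\gamma$ defines a stabilisation for which $P$ and $Q$ have non-zero discriminants. Now $\Jac$ is $\Delta(a)\Delta(b)$ times a unit of $R$. The previous argument applies with $\cF_l=R$ and $K=N+2r$.
\end{proof}

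\section{Examples and sharpness}

We finish with a family in which all the invariants can be computed. Let $l\geq2$ and $d\geq0$. Let $h(x,a)$ be a function germ on $\C^d\times\C^l$ which is symmetric in $a$ and has an isolated singularity. We also regard $h$ as a function of $x$ and of the coefficients of
$$P=\prod_i(z-a_i)=z^l+u_1z^{l-1}+\dots+u_l.$$
Put $V=v_1z^{l-1}+\dots+v_l$. The projection $F$ from $\{P=V=0\}$ to the space of $(x,u,v)$ is a stable germ of corank 1. The function $t=v_1+h$ can replace $v_1$ as a coordinate in source and target. So $F$ is an OPSU of a germ
$$f_h\colon(\C^n,0)\to(\C^{n+1},0),\qquad n=d+2l-2.$$
Let $M_h$ be the $S_l$-invariant part of the Milnor algebra $\cO_{d+l}/Jh$.

\begin{prop}\label{prop_ex}
The germ $f_h$ is $\A$-finite, and
$$\mu_I(f_h)=\dim_\C M_h,\qquad\aecod(f_h)=\dim_\C M_h/hM_h.$$
Moreover, $\delta(F)$ is the least $k$ such that $h^k\in Jh$.
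\end{prop}

\begin{proof}
The invariant vector fields on $\C^d\times\C^l$ are generated by the $\partial/\partial x_i$ and the $\epsilon_k=\sum_ia_i^k\,\partial/\partial a_i$, for $0\leq k<l$. Hence $M_h=\C\{x,u\}/\langle\partial h/\partial x_i,\epsilon_kh\rangle$.

The image of $F$ is given by $\prod_iV(a_i)=0$. Besides the $\partial/\partial x_i$, consider the vector fields whose components in the $u$ and $v$ directions are the remainders modulo $P$ of
$$(\dot P,\dot V)=(0,z^kV)\quad\text{and}\quad(\dot P,\dot V)=(-z^kP',-z^kV'),\qquad 0\leq k<l.$$
The first sends $V(a_i)$ to $a_i^kV(a_i)$. The second sends $a_i$ to $a_i^k$ and $V(a_i)$ to $0$. So both are tangent to the image, hence liftable. The first sends $t$ to $v_{k+1}$ modulo $\langle v_1,\dots,v_k\rangle$, and the second sends $t$ to $\epsilon_kh$ modulo $\langle v_1,\dots,v_l\rangle$. Thus $R/\fa(F)$ is a quotient of $M_h$, in which $t=h$. In particular $f_h$ is $\A$-finite, and by Proposition \ref{prop_polar} i)
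$$\mu_I(f_h)\leq\dim_\C R/\fa(F)\leq\dim_\C M_h.$$

By Goryunov and Mond (\cite{gm}), $\mu_I(f_h)$ is the sum of the dimensions of the alternating parts of the middle cohomology of the multiple point spaces of a stable perturbation. The $l$-th of these spaces is the Milnor fibre $\{h(x,a)=t\}$. By Wall (\cite{wall}), its middle cohomology is isomorphic to the Milnor algebra of $h$ tensored with the sign representation. So $\mu_I(f_h)\geq\dim_\C M_h$. Both inequalities above are therefore equalities, $R/\fa(F)\cong M_h$, and the rest follows from \eqref{eq_damon}.
\end{proof}

\begin{teo}\label{thm_sharp}
For every $n\geq5$ there is a corank 1 augmentation $f\colon(\C^n,0)\to(\C^{n+1},0)$ with
$$\aecod(f)=4,\qquad\mu_I(f)=\Bigl\lfloor\frac{n+3}2\Bigr\rfloor.$$
\end{teo}

\begin{proof}
Write $n=d+2l-2$ with $d\in\{1,2\}$, so that $l=\lfloor(n+1)/2\rfloor\geq3$. Let $s_k=\sum_ia_i^k$ and
$$h=s_3+s_1^4+x_1^2+\dots+x_d^2.$$
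Then $f_h$ is the augmentation of $f_{s_3+s_1^4}$ via $-\sum x_i^2$.

The graded ring associated to the Milnor algebra of $h$ is $\C[a]/\langle a_1^2,\dots,a_l^2\rangle$. Its invariants have dimension one in each degree $0,\dots,l$, so $\dim_\C M_h=l+1$. The relations $\epsilon_kh=3s_{k+2}+4s_1^3s_k$ show that $s_1$ generates $M_h$. Hence $M_h=\C\{s_1\}/\langle s_1^{l+1}\rangle$. The relation with $k=1$ gives $h=-s_1^4/3$ in $M_h$, so $M_h/hM_h$ has dimension 4. Now apply Proposition \ref{prop_ex}.
\end{proof}

\begin{ex}
Let $n\geq2$, $l=2$ and $d=n-2$, and denote the $n$ variables $(x,a)$ by $z_1,\dots,z_n$. Put $s=\sum z_i$ and consider
$$h=z_1^{3n}+\dots+z_n^{3n}+s^{3n+1},$$
a type of function used by Wahl in \cite{wahl}. Euler's relation gives $3nh\equiv-s^{3n+1}$ modulo $Jh$. The ideal of initial forms of $Jh$ is generated by the $z_i^{3n-1}$. It does not contain $s^{(3n+1)(n-1)}$, because $(3n+1)(n-1)\leq n(3n-2)$. So $h^{n-1}\notin Jh$ and $\delta(F)=n$. The bound for $\delta(F)$ in Theorem \ref{thm_opsu} is thus attained in every dimension.
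\end{ex}

Combining Theorem \ref{thm_sharp} with Corollary \ref{coro_aug} and Theorem \ref{thm_linear}, we obtain the order of growth of the quotient.

\begin{coro}
Let $n\geq5$. The supremum of $\mu_I/\aecod$ over all unstable $\A$-finite corank 1 germs $(\C^n,0)\to(\C^{n+1},0)$ lies between $(n+2)/8$ and $34(n+1)$. The supremum over those which are augmentations lies between $(n+2)/8$ and $n$.
\end{coro}

\begin{thebibliography}{99}

\bibitem{almiron} P. Almir\'on, {\it On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities}, Math. Nachr. 295 (2022).

\bibitem{bm} E. Bierstone and P. D. Milman, {\it Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).

\bibitem{bms} M. Blickle, M. Musta\c t\u a and K. E. Smith, {\it Discreteness and rationality of $F$-thresholds}, Michigan Math. J. 57 (2008).

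\bibitem{bo} I. Breva Ribes and R. Oset Sinha, {\it Augmentation of singularities: $\mu/\tau$-type conjectures and simplicity}, arXiv:2305.13811 (2023).

\bibitem{bs} J. Brian\c con and H. Skoda, {\it Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$}, C. R. Acad. Sci. Paris S\'er. A 278 (1974).

\bibitem{eis} D. Eisenbud, {\it Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{bnp} J. Fern\'andez de Bobadilla, J. J. Nu\~no-Ballesteros and G. Pe\~nafort-Sanchis, {\it A Jacobian module for disentanglements and applications to Mond's conjecture}, Rev. Mat. Complut. 32 (2019).

\bibitem{gm} V. Goryunov and D. Mond, {\it Vanishing cohomology of singularities of mappings}, Compositio Math. 89 (1993).

\bibitem{hy} N. Hara and K. Yoshida, {\it A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. 355 (2003).

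\bibitem{hs} C. Huneke and I. Swanson, {\it Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem{laz} R. Lazarsfeld, {\it Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{lech} C. Lech, {\it Note on multiplicities of ideals}, Ark. Mat. 4 (1960).

\bibitem{liu} Y. Liu, {\it Milnor and Tjurina numbers for a hypersurface germ with isolated singularity}, C. R. Math. Acad. Sci. Paris 356 (2018).

\bibitem{mazuo} H. Ma and H. Zuo, {\it The quotient of Milnor number by Tjurina number of hypersurface singularities in arbitrary characteristic}, arXiv:2604.17757 (2026).

\bibitem{mmrs} L. Ma, P. M. McDonald, Rebecca R.G. and K. Schwede, {\it The Brian\c con-Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, arXiv:2510.11540 (2025).

\bibitem{mond} D. Mond, {\it Vanishing cycles for analytic maps}, Lecture Notes in Math. 1462, Springer, 1991.

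\bibitem{mn} D. Mond and J. J. Nu\~no-Ballesteros, {\it Singularities of mappings}, Springer, 2020.

\bibitem{mp} D. Mond and R. Pellikaan, {\it Fitting ideals and multiple points of analytic mappings}, Lecture Notes in Math. 1414, Springer, 1989.

\bibitem{rimanyi} R. Rim\'anyi, {\it Mond's conjecture for corank-one maps from $\C^3$ to $\C^4$}, arXiv:2610.03331 (2026).

\bibitem{siersma} D. Siersma, {\it Vanishing cycles and special fibres}, Lecture Notes in Math. 1462, Springer, 1991.

\bibitem{wahl} J. Wahl, {\it A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. 55 (1985).

\bibitem{wall} C. T. C. Wall, {\it A note on symmetry of singularities}, Bull. London Math. Soc. 12 (1980).

\end{thebibliography}

\end{document}
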